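\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\codd}{c_{\mathrm{odd}}}
\newcommand{\ceven}{c_{\mathrm{even}}}

\begin{document}

\title{On the one-quarter signature bound for positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Greene and Liechti that a nontrivial positive braid link has signature at least~$\frac14 b_1+\frac12$. It uses one Goeritz form and two explicit subspaces on which this form is nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

Let~$\sigma(L)$ be the signature of an oriented link~$L$, and let~$b_1(L)$ be the least first Betti number of a Seifert surface for it\footnote{Seifert surfaces need not be connected, and signs are chosen so that the positive Hopf link has signature~$+1$.}.
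Rudolph showed that nontrivial positive braid closures have positive signature~\cite{Rudolph}, and Stoimenow bounded it from below by a growing function of~$b_1$~\cite{Stoimenow}.
Feller found a linear bound, first with slope~$\frac1{100}$ and then with slope~$\frac18$~\cite{Feller1,Feller2}, while Baader, Dehornoy and Liechti obtained the slope~$\frac1{24}$ for all positive links~\cite{BDL}.
Feller conjectured the slope~$\frac12$ for positive braids and proved it on four strands; a recent preprint of Stanggassinger reports computer-verified counterexamples on five and six strands~\cite{Stanggassinger}.
\smallskip

The best general bound we know of is the following one, and the purpose of this note is to simplify its proof.

\begin{thm}[Greene--Liechti~\cite{GreeneLiechti}]
\label{main_thm}
If~$L$ is the closure of a positive braid and is not an unlink, then
\[
\sigma(L)\ge \frac{b_1(L)}{4}+\frac{1}{2}.
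\]
\end{thm}

The proof in~\cite{GreeneLiechti} restricts the Goeritz forms of both chessboard surfaces to four subspaces.
It estimates the resulting signatures by two inductions with four cases each, one for tridiagonal matrices and one for the ``trisum'' matrices that arise from three-sided faces.
Two observations make this analysis unnecessary.
First, if a braid word has as few letters of \emph{even} index as possible, then the three-sided faces disappear from the even columns, and the Goeritz form of these columns suffices.
Second, without such faces, an identity in four variables produces a large nonnegative subspace in each column.
\smallskip

The framework comes from earlier work.
As in~\cite{BDL,Feller2,GreeneLiechti}, we start from the formula of Gordon and Litherland~\cite{GL}.
Feller already sorted the columns modulo four~\cite{Feller1,Feller2}.
From Greene and Liechti we take the ideas of controlling faces by an extremal choice of word (they minimise the sum of the indices), of retaining the bigons in the skipped columns, and of discarding a largest face in each column.
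Lemma~\ref{two_lem} is essentially an observation from~\cite[Section~3]{BDL}.
\smallskip

\emph{Organisation}. Section~\ref{s: background} fixes notation and states the Gordon--Litherland formula. Section~\ref{s: forms} contains two elementary lemmas on quadratic forms. We prove Theorem~\ref{main_thm} in Section~\ref{s: proof} and comment on the reach of the method in Section~\ref{s: discussion}.


\section{Background}
\label{s: background}

\subsection{Diagram combinatorics}
Let~$n\ge2$ be even, and let~$\beta$ be a positive word in the generators~$\sigma_1,\dots,\sigma_n$ of the braid group~$B_{n+1}$, in which~$\sigma_i$ occurs~$c_i\ge1$ times.
Put~$c_{n+1}=0$.
Let~$D$ be the usual diagram of the closure~$L$ of~$\beta$, with the braid running upwards.
We call a letter~$\sigma_i$, and the corresponding crossing, \emph{odd} or \emph{even} according to its index~$i$, and we write~$\codd$ and~$\ceven$ for the numbers of odd and even letters.
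Seifert's algorithm builds a connected surface from~$n+1$ discs and one band per crossing, so
\begin{equation}
\label{e: betti}
b_1(L)\le \codd+\ceven-n.
\end{equation}

For~$1\le i\le n$, the $i$-th \emph{column} consists of the~$c_i$ cyclically ordered faces between the strand positions~$i$ and~$i+1$.
The unbounded face forms column~$0$, and the face containing the braid axis forms column~$n+1$.
A crossing of index~$i$ has its top and bottom corners in column~$i$, and its left and right corners in columns~$i-1$ and~$i+1$.
\smallskip

Colour the even columns white and the odd columns black.
The bounded white faces are those of the columns~$2,4,\dots,n$.
The \emph{weight} of such a face is the number of odd crossings on its boundary, and a \emph{bigon} is a face of weight zero.
The weights in column~$i$ add up to~$w_i=c_{i-1}+c_{i+1}>0$, and
\begin{equation}
\label{e: weights}
w_2+w_4+\dots+w_n=2\codd-c_1.
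\end{equation}

\subsection{Goeritz form}
Let~$V$ be the vector space of real functions on the set of white faces that vanish on the unbounded face.
For~$x\in V$ and a crossing~$e$, let~$\delta_e(x)$ be the difference, in either order, of the values of~$x$ at the two white corners of~$e$.
The \emph{Goeritz form} is the quadratic form on~$V$ given by
\[
G(x)=\sum_{e\text{ even}}\delta_e(x)^2-\sum_{e\text{ odd}}\delta_e(x)^2.
\]

\begin{thm}[Gordon--Litherland]
\label{GL_thm}
We have~$\sigma(L)=\sigma(G)+\codd$.
\end{thm}

This is the version for links of~\cite[Theorem~6]{GL}, applied to~$D$: all crossings are positive, the even ones have type~I, and the odd ones have type~II.
See~\cite[Section~2.1]{BDL} for the formula in our sign convention.
(An even crossing whose two white corners lie in the same face is nugatory and contributes nothing.)
For instance,~$\beta=\sigma_1^k\sigma_2$ gives~$G(x)=-kx^2$ and~$\sigma(L)=k-1$.


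\section{Two bounds for quadratic forms}
\label{s: forms}

The first lemma turns nonnegative subspaces into a signature bound.

\begin{lem}
\label{two_lem}
Let~$Q$ be a quadratic form on a finite-dimensional real vector space. If~$Q\ge0$ on each of two subspaces~$P$ and~$P'$ with~$P\cap P'=0$, then
\[
\sigma(Q)\ge-\operatorname{codim}(P\oplus P').
\]
\end{lem}

\begin{proof}
On~$P\oplus P'$, the form has a matrix~$\left(\begin{smallmatrix}A&C\\ C^\top&A'\end{smallmatrix}\right)$ with~$A$ and~$A'$ positive semidefinite.
Replacing~$A$ and~$A'$ by zero cannot increase the signature.
The resulting matrix has signature zero, as~$(p,p')\mapsto(p,-p')$ carries it to its negative.
So~$Q$ has nonnegative signature on~$P\oplus P'$, and each further dimension changes the signature by at most one.
\end{proof}

The second lemma will supply the subspaces. We prove it by cutting a sum into independent blocks, in the manner of Neumann bracketing.

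\begin{lem}
\label{block_lem}
Let~$(y_j)_{j\in\mathbb{Z}}$ be a finitely supported real sequence in which every term equals at least one of its two neighbours. If~$y_{4k-1}+y_{4k}=0$ for all~$k\in\mathbb{Z}$, then
\[
\sum_j (y_j-y_{j+1})^2-\sum_j y_j^2\ge0.
\]
\end{lem}

\begin{proof}
Cut the sequence into blocks~$(r,s,t,u)=(y_{4k-2},y_{4k-1},y_{4k},y_{4k+1})$, so that~$s+t=0$.
The terms internal to a block add up to
\[
(r-s)^2+(s-t)^2+(t-u)^2-r^2-s^2-t^2-u^2=(s-t)^2-2rs-2tu.
\]
If~$s=t$, then~$s=t=0$ and this vanishes.
If~$s\ne t$, then~$r=s$ and~$u=t$, so it equals~$-(s+t)^2=0$.
Only the squares~$(y_{4k+1}-y_{4k+2})^2$ remain.
\end{proof}


\section{Proof of Theorem~\ref{main_thm}}
\label{s: proof}

\subsection{Preliminaries}
Let~$L$ be as in Theorem~\ref{main_thm}.
Under split union,~$\sigma$ is additive and~$b_1$ is subadditive, and both vanish on unlinks.
By induction on the number of components, we may therefore assume that~$L$ is not a split union of two positive braid closures.
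Then every positive word with closure~$L$ uses all the generators of its braid group.
\smallskip

By Markov stabilisation,~$L$ is the closure of a positive word on an odd number of strands.
Among all such words, on any odd number of strands, \emph{choose~$\beta$ with the fewest even letters}.
Let~$n+1$ be its number of strands.
Since~$L$ is not the unknot,~$n\ge2$, and Section~\ref{s: background} applies.

\begin{lem}
\label{word_lem}
We have~$\codd\ge\ceven$, and no bounded white face has weight one.
\end{lem}

\begin{proof}
Conjugation by the half twist replaces each~$\sigma_i$ by~$\sigma_{n+1-i}$.
As~$n$ is even, it exchanges odd and even letters, so~$\codd\ge\ceven$ by minimality.

Suppose that a face in an even column~$i\ge2$ has weight one.
If~$c_i\ge2$, this face lies between two cyclically consecutive letters~$\sigma_i$, and all the letters between them commute with~$\sigma_i$, except for a single~$\sigma_{i\pm1}$.
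After a cyclic permutation and commutations, we can apply the relation
\[
\sigma_i\sigma_{i\pm1}\sigma_i=\sigma_{i\pm1}\sigma_i\sigma_{i\pm1},
\]
which lowers the number of even letters.
If~$c_i=1$, then the face is the whole column, so~$c_{i-1}+c_{i+1}=1$.
This forces~$i=n$ and~$c_{n-1}=c_n=1$, and two Markov destabilisations remove two strands and an even letter.
Both cases contradict the choice of~$\beta$.
\end{proof}

\subsection{Subspaces}
For~$i=2,4,\dots,n$, let~$V_i\subset V$ consist of the functions supported in column~$i$, and let~$Z_i\subset V_i$ consist of those supported on its bigons.
Thus~$V=V_2\oplus V_4\oplus\dots\oplus V_n$.

\begin{lem}
\label{column_lem}
There is a subspace~$X_i\subset V_i$ such that~$G\ge0$ on~$X_i$, $X_i\cap Z_i=0$, and~$X_i\oplus Z_i$ has codimension at most~$(w_i+2)/4$ in~$V_i$.
\end{lem}

\begin{proof}
Let~$f$ be a face of the largest weight~$m$ in column~$i$; by Lemma~\ref{word_lem},~$m\ge2$.
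Going upwards from~$f$ through the other faces of the column, we pass~$\ell=w_i-m$ odd crossings.
Given~$x\in V_i$, let~$y_j$ be the value of~$x$ on the face of column~$i$ at the $j$-th of these crossings, for~$1\le j\le \ell$, and put~$y_j=0$ for all other~$j\in\mathbb{Z}$.
In other words, we list the values of~$x$ in order, repeating each according to the weight of its face.
As no face has weight one, every term of this sequence equals one of its neighbours.
Define~$X_i$ by the following linear equations:
\begin{enumerate}
\item[(a)] on each bigon,~$x$ takes the same value as on the face just below it;
\item[(b)] $x(f)=0$;
\item[(c)] $y_{4k-1}+y_{4k}=0$ for~$1\le k\le(\ell+1)/4$.
\end{enumerate}

Let~$x\in X_i$.
By~(a) and~(b), the even crossings contribute~$\sum_j(y_j-y_{j+1})^2$ to~$G(x)$.
Since~$x$ vanishes on~$f$ and outside column~$i$, the odd crossings contribute~$-\sum_j y_j^2$.
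The equation in~(c) holds trivially for all other~$k$, so Lemma~\ref{block_lem} gives~$G(x)\ge0$.

Going down from any bigon, we eventually reach a face that is not a bigon.
Hence~(a) implies~$X_i\cap Z_i=0$.

Finally,~(a) consists of~$\dim Z_i$ equations.
The codimension of~$X_i\oplus Z_i$ is therefore at most the number of equations in~(b) and~(c), namely
\[
1+\left\lfloor\frac{\ell+1}{4}\right\rfloor=\left\lfloor\frac{w_i-m+5}{4}\right\rfloor.
\]
If~$m\ge3$, this is at most~$(w_i+2)/4$.
If~$m=2$, then all weights in the column are~$0$ or~$2$, so~$w_i$ is even and~$\lfloor (w_i+3)/4\rfloor\le (w_i+2)/4$.
\end{proof}

\subsection{The signature bound}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Consider the subspaces
\[
P=X_2\oplus Z_4\oplus X_6\oplus Z_8\oplus\cdots
\quad\text{and}\quad
P'=Z_2\oplus X_4\oplus Z_6\oplus X_8\oplus\cdots
\]
of~$V$.
The form~$G$ couples different columns only through odd crossings.
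Such a crossing joins two consecutive white columns and touches no bigon.
Hence the summands of~$P$ are pairwise orthogonal, as are those of~$P'$, and~$G$ is a sum of squares on each~$Z_i$.
By Lemma~\ref{column_lem}, it follows that~$G\ge0$ on~$P$ and on~$P'$, and that~$P\cap P'=0$.
Lemmas~\ref{two_lem} and~\ref{column_lem}, together with~\eqref{e: weights}, now give
\[
4\sigma(G)\ge-\sum_{i=2,4,\dots,n}(w_i+2)=-2\codd+c_1-n.
\]
By Theorem~\ref{GL_thm},
\[
4\sigma(L)\ge 2\codd-n+c_1>2\codd-n.
\]
Both ends of this inequality are even integers.
With Lemma~\ref{word_lem} and~\eqref{e: betti}, we conclude that
\[
4\sigma(L)\ge 2\codd-n+2\ge\codd+\ceven-n+2\ge b_1(L)+2. \qedhere
\]
\end{proof}


\section{Discussion}
\label{s: discussion}

The slope~$\frac14$ comes from Lemma~\ref{column_lem}, which spends one linear equation on every four odd crossings along a column. That estimate is sharp.

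\begin{example}
Let~$k=4r+1$, and suppose that column~$i$ consists of~$k$ faces of weight two, so that~$w_i=2k$.
On~$V_i$, the Goeritz form is~$-2\sum_{j\in\mathbb{Z}/k}x_jx_{j+1}$, with eigenvalues~$-2\cos(2\pi j/k)$.
Exactly~$2r+1=(w_i+2)/4$ of them are negative, so no nonnegative subspace of~$V_i$ has smaller codimension than~$X_i$.
\end{example}

A larger slope would therefore seem to require information about the pairing between neighbouring white columns. This pairing is the block~$C$ in the proof of Lemma~\ref{two_lem}, about which we have used nothing.


\begin{thebibliography}{9}
\bibitem{BDL} S.\ Baader, P.\ Dehornoy and L.\ Liechti: \emph{Signature and concordance of positive knots}, Bull.\ London Math.\ Soc.~\textbf{50} (2018), no.~1, 166--173.
\bibitem{Feller1} P.\ Feller: \emph{The signature of positive braids is linearly bounded by their first Betti number}, Internat.\ J.\ Math.~\textbf{26} (2015), no.~10, 1550081.
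\bibitem{Feller2} P.\ Feller: \emph{A sharp signature bound for positive four-braids}, Q.\ J.\ Math.~\textbf{69} (2018), no.~1, 271--283.
\bibitem{GL} C.\ McA.\ Gordon and R.\ A.\ Litherland: \emph{On the signature of a link}, Invent.\ Math.~\textbf{47} (1978), 53--69.
\bibitem{GreeneLiechti} J.\ E.\ Greene and L.\ Liechti: \emph{On the signature of a positive braid}, Ann.\ H.\ Lebesgue~\textbf{7} (2024), 823--839.
\bibitem{Rudolph} L.\ Rudolph: \emph{Nontrivial positive braids have positive signature}, Topology~\textbf{21} (1982), 325--327.
\bibitem{Stanggassinger} W.\ A.\ Stanggassinger: \emph{Positive braid knots on and below the line $-\sigma=b_1/2$}, preprint (2026), arXiv:2612.09561.
\bibitem{Stoimenow} A.\ Stoimenow: \emph{Bennequin's inequality and the positivity of the signature}, Trans.\ Amer.\ Math.\ Soc.~\textbf{360} (2008), no.~10, 5173--5199.
\end{thebibliography}

\end{document}
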